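\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Calabi--Yau varieties of Picard number two]
{Calabi--Yau varieties of Picard number two with automorphisms of positive entropy}
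\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every even dimension $n \ge 4$ we construct an irreducible Calabi--Yau variety with terminal singularities, Picard number two and an automorphism of positive entropy. For such varieties, Oguiso's finiteness theorem for automorphism groups therefore holds exactly in odd dimensions. We also construct a smooth simply connected Calabi--Yau fourfold of Picard number three with a primitive automorphism of positive entropy.
\end{abstract}

\subjclass[2020]{14J32, 14J50, 14E30, 32H50}
\keywords{Calabi--Yau variety, automorphism, nef cone, crepant resolution}

\maketitle

\section{Introduction}

A normal complex projective variety $Y$ of dimension $n \ge 3$ with canonical singularities is an {\it irreducible Calabi--Yau variety} if $K_Y \sim 0$ and no finite cover of $Y$ \'etale in codimension one carries a non-zero reflexive $p$-form with $0 < p < n$ (cf.~\cite{GKP}). These varieties, abelian varieties and irreducible symplectic varieties are the three kinds of factors in the Beauville--Bogomolov decomposition of minimal models with numerically trivial canonical class \cite{HP}. A smooth and simply connected one is a {\it strict Calabi--Yau manifold}.

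The {\it Picard number} $\rho(Y)$ is the dimension of the space $N^1(Y)$ of numerical classes of $\R$-Cartier divisors. An automorphism $f$ has {\it positive entropy} if its spectral radius $d_1(f)$ on $N^1(Y)$ exceeds one. It is {\it primitive} if it permutes the fibres of no dominant rational map $Y \dashrightarrow Z$ with $0 < \dim Z < n$.

Oguiso \cite[Theorem 1.2]{Og} proved that a Calabi--Yau manifold of Picard number two and of odd dimension has finite automorphism group; see also \cite{LP} and \cite{Z2}. In even dimension he needs the extra hypothesis that the intersection form is not a multiple of a power of a quadratic form. Hyperk\"ahler manifolds can indeed have Picard number two and infinitely many automorphisms \cite[Theorem 1.3]{Og}. This leaves open whether the hypothesis is needed for the factors of Calabi--Yau type, where there is no symplectic form to produce the quadratic form. Our main result shows that it is needed, in every even dimension, once terminal singularities are allowed.

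\begin{theorem}\label{ThA}
For every even $n \ge 4$ there is an $n$-dimensional irreducible Calabi--Yau variety $Y$ with terminal singularities and $\rho(Y) = 2$ which has an automorphism of positive entropy. Moreover:
\begin{itemize}
\item[(1)] Both boundary rays of the nef cone are irrational. In particular, every non-constant morphism from $Y$ to a projective variety is finite.
\item[(2)] If $n = 4$, the singularities of $Y$ are isolated and its smooth locus is simply connected.
\item[(3)] If $n \ge 6$, then $Y$ is $\Q$-factorial.
\end{itemize}
\end{theorem}

Together with Oguiso's argument, this decides the finiteness problem for terminal varieties in all dimensions.

\begin{corollary}\label{Cor}
Let $n \ge 3$. All $n$-dimensional irreducible Calabi--Yau varieties with terminal singularities and Picard number two have finite automorphism group if and only if $n$ is odd.
\end{corollary}

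Among strict Calabi--Yau manifolds with infinite automorphism group, the smallest Picard number that we know of in the literature is four, attained by Borcea's threefold \cite{Bo}; see \cite{LOP} and the discussion after \cite[Theorem 3.21]{LOP2}. The even-dimensional examples that come from Hilbert schemes of Enriques surfaces (\cite{OS}, \cite{CO}) have Picard number at least eleven. The case $n = 4$ of Theorem \ref{ThA} rests on the following smaller example.

\begin{theorem}\label{ThB}
There is a strict Calabi--Yau fourfold $X$ with $\rho(X) = 3$ which has a primitive automorphism $f$ with $d_1(f) = (3 + \sqrt{5})/2$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Our $Y$ of dimension four is a small contraction of a general deformation of $X$, so it is not $\Q$-factorial. For $n \ge 6$, our $Y$ is the quotient of a strict Calabi--Yau manifold by the alternating group $\mathfrak{A}_4$.
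\item[(2)] The fourfold $X$ is a non-symplectic analogue of Beauville's generalized Kummer fourfold \cite{Be}. We obtain it by blowing up a module of alternating functions, as in Haiman's description of the Hilbert scheme \cite{Ha}. That an exceptional divisor may disappear under deformation goes back to Wilson \cite{Wi}. Periods are used in a way similar to ours, for threefolds, by Szendr\H{o}i \cite{Sz}.
\end{itemize}
\end{remark}

None of the varieties $Y$ that we construct is smooth, and we do not answer the smooth case of the problem:

\begin{question}
Is there a strict Calabi--Yau manifold of Picard number two with infinite automorphism group?
\end{question}

By Theorem \ref{ThB}, the least Picard number of a strict Calabi--Yau manifold with infinite automorphism group is two or three. The pair $(X, f)$ comes from the following example.

\begin{example}\label{Ex}
Let $E$ be an elliptic curve and
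$$A := \{(x_i) \in E^{\Z/5} \mid \textstyle\sum x_i = 0\}.$$
The dihedral group $G = \langle r, s \rangle$ of order ten acts by $r(x)_i = x_{i+1}$ and $s(x)_i = x_{-i}$. Put
$$f(x)_i := x_{i-1} + x_{i+1}.$$
Then $f^2 + f = \mathrm{id}$ on $A$, so $f$ is an automorphism. It commutes with $G$ and descends to $V := A/G$. We shall see that $V$ has a crepant resolution $X$ to which $f$ lifts.
\end{example}

\section{Proof of Theorems and Corollary}

\begin{setup}\label{eigen}
Our terminology on singularities follows \cite{KM}. We write $\Def(Z)$ for the Kuranishi space of $Z$, and we shrink the bases of families without further mention. If $Z$ has no non-zero vector field, its Kuranishi family is universal, so every automorphism of $Z$ extends uniquely to the family, over an automorphism of $\Def(Z)$.

Suppose that $Y$ is projective, $\rho(Y) = 2$, and $f \in \Aut(Y)$ has positive entropy. After squaring $f$, its eigenvalues on $N^1(Y)$ are irrational units $\lambda > 1$ and $\lambda^{-1}$. For a general ample class $L$, the limits $L_{\pm} = \lim_k \lambda^{-k}(f^{\pm k})^*L$ are non-zero nef eigenvectors. The nef cone contains no line, so the coordinates of an ample class in the basis $L_+, L_-$ cannot be negative. Hence $L_+$ and $L_-$ span the nef cone. Thus Theorem \ref{ThA} (1) follows from the other assertions.

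Moreover, $Y$ has no $f$-invariant curve $C$: otherwise $L_{\pm} \cdot C = \lambda^{\pm 1} L_{\pm} \cdot C$, and the ample class $L_+ + L_-$ would have degree zero on $C$. This is the argument used to exclude periodic subvarieties in \cite[proof of Theorem 1.5]{Z1}.
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

We keep the notation of Example \ref{Ex} and put $\varphi := (1 + \sqrt{5})/2$. The tangent space of $A$ is $W_1 \oplus W_2$, where $W_1$ and $W_2$ are the two irreducible two-dimensional representations of $G$. The map $f = r + r^{-1}$ acts on them by the scalars $\varphi^{-1}$ and $-\varphi$.

A non-trivial rotation in $G$ fixes exactly the $25$ points $(x, \dots, x)$ with $5x = 0$, and these are fixed by all of $G$. The five involutions are conjugate, and $s$ fixes the abelian surface
$$\Sigma := \{x_1 = x_4, \ x_2 = x_3\} \cong E^2 .$$
Let $\Sigma^0 \subset \Sigma$ be the complement of the $25$ points. Then $V$ has transversal $A_1$-singularities along a copy of $\Sigma^0$, and $25$ further singular points of type $(W_1 \oplus W_2)/G$.

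Choose linear coordinates $a, a'$ on $W_1$ and $b, b'$ on $W_2$ such that $r$ acts on $a, b, b', a'$ with weights $1, 2, 3, 4$ modulo $5$, and $s$ exchanges primed and unprimed letters. Put $p := aa'$, $q := bb'$ and
$$P_1 := a^2b', \quad P_2 := ab^2, \quad P_3 := a^3b, \quad P_4 := a'b^3, \quad P_5 := a^5, \quad P_6 := b^5 .$$
For any polynomial $P$ write $P' := s^*P$, and set
$$y_i := P_i + P_i', \qquad z_i := P_i - P_i' .$$
Let $R$ be the ring of $G$-invariant polynomials. Let $J$ be the $R$-module of polynomials fixed by $r$ and negated by $s$. Both are bigraded by the degrees in $(a, a')$ and in $(b, b')$.

\begin{claim}\label{local}
\begin{itemize}
\item[(1)] The algebra $R$ is generated by $p, q, y_1, \dots, y_6$, and the module $J$ by $z_1, \dots, z_6$.
\item[(2)] The blow-up of $J$ is covered by the charts $\{z_i \ne 0\}$ with $i = 1, 2, 5, 6$, each isomorphic to $\C^4$. The charts $\{z_1 \ne 0\}$ and $\{z_5 \ne 0\}$ have the coordinates
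$$(z_2/z_1, \ z_3/z_1, \ z_4/z_1, \ z_5/z_1) \quad \text{and} \quad (z_1/z_5, \ z_3/z_5, \ p, \ y_5).$$
\item[(3)] The fibre of the blow-up over the origin has dimension at most two.
\end{itemize}
\end{claim}

For (1), every $r$-invariant monomial is a product of $p$, $q$, the $P_i$ and the $P_i'$. So the $z_i$ generate $J$, and $R$ is generated by $p$, $q$, the $y_i$ and the $z_iz_j$. It remains to see that $z_iz_j \in \mathfrak{m}^2$, where $\mathfrak{m} \subset R$ is the ideal of the origin. We have
$$z_iz_j = 2(P_iP_j + P_i'P_j') - y_iy_j = y_iy_j - 2(P_iP_j' + P_i'P_j).$$
Unless $\{i, j\} = \{5, 6\}$, one of $P_iP_j$ and $P_iP_j'$ is divisible by $p$ or $q$, and we are done. Finally $P_5P_6 = P_3P_2^2$, and the $s$-invariant part of $(y_3 + z_3)(y_2 + z_2)^2$ lies in $\mathfrak{m}^2$.

For (2), direct expansion gives the nine identities
\begin{align*}
p z_1^2 &= z_3^2 - z_2z_5, & q z_1^2 &= p z_2^2 - z_3z_4, \\
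z_6z_1 &= q z_2^2 - z_4^2, & y_1z_1^2 &= p z_2z_3 - z_4z_5, \\
y_2z_1 &= 2q z_3 - y_1z_2, & y_3z_1 &= 2q z_5 - y_1z_3, \\
y_4z_1 &= 2pq z_2 - y_1z_4, & y_5z_1 &= y_1z_5 - 2p^2z_3, \\
y_6z_1 &= 2q y_2z_2 - y_1z_6. &&
\end{align*}
Read line by line, they express $p, q, z_6/z_1, y_1, \dots, y_6$ as polynomials in $z_2/z_1, \dots, z_5/z_1$. So the chart $\{z_1 \ne 0\}$ is $\C^4$.

Next put $\alpha := z_3/z_5$ and $\beta := z_1/z_5$. Then
$$b = \alpha a^2 + \beta a'^3, \qquad b' = \alpha a'^2 + \beta a^3 .$$
Every polynomial therefore lies in $\C[\alpha, \beta][a, a']$. In this ring the $G$-invariants form $\C[\alpha, \beta, p, y_5]$, and the elements fixed by $r$ and negated by $s$ are the products of $z_5$ with invariants. So the chart $\{z_5 \ne 0\}$ is $\C^4$.

The substitution $(a, b, a', b') \mapsto (b, a', b', a)$ normalizes $G$ and sends $z_1, z_5$ to $z_2, z_6$. This handles the other two charts. The four charts cover the blow-up, because the first and third identities show that $z_3$ and $z_4$ vanish wherever $z_1, z_2, z_5, z_6$ do.

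For (3), the fibre lies in $\{p = y_5 = 0\}$ in the chart $\{z_5 \ne 0\}$. In the chart $\{z_1 \ne 0\}$ it lies in $\{p = q = 0\}$, and $p$, $q$ are coprime there by the first two identities. Claim \ref{local} follows.

\medskip
Let $c : X \to V$ be the blow-up of the rank one sheaf of functions on $A$ fixed by $r$ and negated by $s$. It is projective, and $f$ lifts to $X$. Along $\Sigma^0$ it is the minimal resolution of the $A_1$-singularity. By Claim \ref{local}, $X$ is smooth and $c$ has a single exceptional prime divisor $D$, which is crepant. Since $V$ is $\Q$-factorial, $D$ is the whole exceptional locus. As $G \subset \mathrm{SL}(W_1 \oplus W_2)$, we get $K_X \sim 0$.

There are no $G$-invariants in $\bigwedge^k(W_1 \oplus W_2)$ for $k = 1, 2, 3$, so $h^{k,0}(X) = 0$ for these $k$. The space $H^2(A, \C)^G = H^{1,1}(A)^G$ has dimension two, and $f$ acts on it with eigenvalues $\varphi^{\pm 2}$. Therefore
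$$\rho(V) = 2, \qquad \rho(X) = b_2(X) = 3, \qquad d_1(f) = \varphi^2 .$$

The group $\pi_1(A) \rtimes G$ is generated by $s$ and the elements with linear part $r$, all of which have fixed points on $\C^4$. So $V$ is simply connected by \cite{Ar}. So is $X$, because resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Ko}.

Suppose that $f$ is not primitive. The fibres of the given rational map define a saturated subsheaf $\cF \subset T_A$ of rank $1$, $2$ or $3$, invariant under $G$ and $f$. Then $c_1(\cF)$ is an $f$-invariant class in $H^2(A, \C)^G$, so it is zero. The Pl\"ucker coordinates of $\cF$ in the trivial bundle $T_A$ are sections of the numerically trivial bundle $(\det \cF)^{-1}$, so their ratios are constant. Thus $\cF$ is the constant subbundle $W_1$ or $W_2$. Its leaves are algebraic, so $f$ induces an automorphism of an abelian surface whose differential is the scalar $\varphi^{-1}$ or $-\varphi$. This is impossible, and Theorem \ref{ThB} is proved.

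\begin{setup}
{\bf Proof of Theorem \ref{ThA} for $n = 4$}
\end{setup}

Let $\cX \to \Def(X)$ be the Kuranishi family, with fibres $X_t$. Its base is smooth by the Bogomolov--Tian--Todorov theorem. We identify the $X_t$ with $X$ as differentiable manifolds. Each $X_t$ is a strict Calabi--Yau fourfold of Picard number three. Let $\Omega_t$ be a holomorphically varying generator of $H^{4,0}(X_t)$.

\begin{claim}\label{deform}
A power of $f$ acts trivially on $\Def(X)$.
\end{claim}

Let $\Lambda \subset H^4(X, \Q)$ be the orthogonal complement of all products of two classes of degree two. It is a Hodge substructure of the primitive cohomology of any ample class, so the cup product polarizes it. The map $f^*$ preserves this polarized Hodge structure and a lattice in it, and hence has finite order on $\Lambda$. Since $H^2(X_t, \C) = H^{1,1}(X_t)$, every $[\Omega_t]$ lies in $\Lambda_{\C}$. So a power of $f$ preserves the period map $t \mapsto \C[\Omega_t]$. This map is an embedding by the local Torelli theorem, and Claim \ref{deform} follows.

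\medskip
Replace $f$ by an even power which acts on every $X_t$. Let $L$ be the pullback to $X$ of an ample line bundle on $V$. It extends to $\cX$ because $H^2(X, \cO_X) = 0$. By Kawamata--Viehweg vanishing, the sections of its positive multiples extend too. So $L$ is relatively semiample and defines a contraction $\cX \to \cY$ over $\Def(X)$. Its fibres are birational morphisms $c_t : X_t \to Y_t$ onto normal projective varieties, with $c_0 = c$.

The same applies to $f^*L$, and to $kL - f^*L$ and $kf^*L - L$ for large $k$, since all three come from ample bundles on $V$. Hence $L$ and $f^*L$ vanish on the same curves of $X_t$ and define the same contraction. So $f$ acts on $\cY$, and $N^1(Y_t)$ contains the plane $N^1(V)$ spanned by $L$ and $f^*L$.

\begin{claim}\label{small}
\begin{itemize}
\item[(1)] For no $t$ is $c_t$ an isomorphism.
\item[(2)] For general $t$, the morphism $c_t$ contracts no divisor.
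\end{itemize}
\end{claim}

For (1), let $o \in V$ be the image of $0 \in A$. Our $f$ multiplies a function of bidegree $(i, j)$ by $\mu^{j-i}$, for a fixed $\mu > 1$. The generators $p, q, y_1, \dots, y_6$ have bidegrees
$$(2,0), \ (0,2), \ (2,1), \ (1,2), \ (3,1), \ (1,3), \ (5,0), \ (0,5).$$
None is fixed by $f$, so the fixed subscheme of $f$ on $V$ is the reduced point $o$ near $o$. The fixed subspace of $f$ on $\cY$ is therefore unramified over $\Def(X)$ at $o$. So $f$ has at most one fixed point on $Y_t$ near $o$.

The coordinates in Claim \ref{local} (2) have bidegrees
$$(-1,1), \ (1,0), \ (-1,2), \ (3,-1) \quad \text{and} \quad (-3,1), \ (-2,1), \ (2,0), \ (5,0).$$
So the origins of these two charts are distinct fixed points of $f$ over $o$, at which $1$ is not an eigenvalue of the differential. They deform to two distinct fixed points on $X_t$, which must have the same image in $Y_t$.

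For (2), let $\sigma \ne 0$ be a holomorphic two-form on $\Sigma$. Over $\Sigma^0$, the divisor $D$ is a $\mathbb{P}^1$-bundle $D^0$. Since $H^2_c(\Sigma^0, \C) = H^2(\Sigma, \C)$, the class of $\bar{\sigma}$ pulls back to $H^2_c(D^0, \C)$, and so gives a class $\theta \in H^2(D, \C)$. Let $\eta \in H^4(X, \C)$ be Poincar\'e dual to $[D] \cap \theta$. It is the Gysin image of the pullback of $\bar{\sigma}$ to a resolution of $D$, so it has type $(1,3)$. It is non-zero, because $D$ has degree $-2$ on the fibres of $D^0$ and hence
$$\eta \cdot \bar{\eta} = -2 \int_{\Sigma} \sigma \wedge \bar{\sigma} .$$
The first derivatives of $[\Omega_t]$ at $0$ span $H^{3,1}(X)$ modulo $H^{4,0}(X)$. So the holomorphic function $t \mapsto [\Omega_t] \cdot \eta$ is not identically zero.

Fix a neighbourhood $N$ of $D$ which deformation retracts onto $D$, and extend $\theta$ to $N$. For small $t$, the exceptional locus of $c_t$ lies in $N$. If it contains a prime divisor $D_t$, then $[D_t] = k[D]$ in $H_6(N, \Z) = \Z[D]$, with $k \ne 0$. A holomorphic four-form vanishes on a threefold, so
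$$k \, [\Omega_t] \cdot \eta = \int_{D_t} \Omega_t \wedge \theta = 0 .$$
This fails for general $t$, and Claim \ref{small} follows.

\medskip
Take $Y := Y_t$ with $t$ general. By Claim \ref{small} (1), $\rho(Y) < 3$. So $N^1(Y) = N^1(V)$, and $f$ has positive entropy on $Y$. By Claim \ref{small} (2), $c_t$ is a small resolution, so $K_Y \sim 0$ and $Y$ is terminal.

The exceptional locus of $c_t$ has dimension at most two. Its image is $f$-invariant and of dimension at most one, hence finite by \ref{eigen}. The complement of this image is isomorphic to the complement in $X_t$ of a subset of codimension at least two. So the smooth locus of $Y$ is simply connected and has no non-zero holomorphic $k$-form for $k = 1, 2, 3$. This settles the case $n = 4$.

\begin{setup}
{\bf Proof of Theorem \ref{ThA} for $n = 2m \ge 6$}
\end{setup}

We shall apply the following construction twice. Let $c : M \to \oM$ be either the minimal resolution of the quotient of an abelian surface by $\pm 1$, or the Hilbert--Chow morphism for a projective K3 surface. Let $\sigma$ be the symplectic form of $M$, and let $e$ be the class of the reduced exceptional divisor.

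We use the following theorem of Burns--Wahl \cite{BW}, Namikawa \cite{Na} and Markman \cite{Ma}. The morphism $c$ extends to the Kuranishi families, over a finite Galois cover $\Def(M) \to \Def(\oM)$. The Galois group acts on the periods as the group generated by the reflections in the exceptional prime divisors.

\begin{claim}\label{twist}
Let $\Gamma$ be a finitely generated group acting compatibly on $M$ and $\oM$, with $g^*\sigma = \pm \sigma$ for all $g \in \Gamma$. Then $\oM$ has a smoothing $\overline{\mathcal{M}} \to \Delta$ over a disc to which the action of $\Gamma$ extends fibrewise. Its fibre over $t \ne 0$ is the deformation $M_t$ of $M$ with period
$$\sigma_t = \sigma + te + \kappa t^2 \bar{\sigma},$$
where the constant $\kappa$ makes $\sigma_t$ isotropic.
\end{claim}

By the local Torelli theorem, these periods define a disc $\Delta \subset \Def(M)$. Each $g \in \Gamma$ fixes $e$, so it acts on $\Delta$ by $t \mapsto \pm t$. The product of the reflections fixes $\sigma$ and negates $e$, so it acts by $t \mapsto -t$. Hence $\Gamma$ fixes the image of $\Delta$ in $\Def(\oM)$ pointwise. It therefore acts fibrewise on the pullback $\overline{\mathcal{M}}$ to $\Delta$ of the Kuranishi family of $\oM$.

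Suppose that $t \ne 0$ and $M_t \to \oM_t$ contracts a curve $C$. Then $C$ is orthogonal to $c^*H^2(\oM, \C)$, which contains $\sigma$ and $\bar{\sigma}$. As $\sigma_t \cdot C = 0$, we get $e \cdot C = 0$. But $M$ has a K\"ahler form in a class $c^*L - e$, and for small $t$ this form is positive on the curves of $M_t$. This contradiction shows that $M_t \cong \oM_t$, and Claim \ref{twist} follows.

\begin{claim}\label{K3}
There is a projective K3 surface $S$ with a faithful action of $H = \mathfrak{A}_4 \times \langle \iota \rangle$, and a symplectic automorphism $f$ commuting with $H$, such that:
\begin{itemize}
\item[(1)] $\mathfrak{A}_4$ acts symplectically and $\iota$ is an involution without fixed points.
\item[(2)] $T := H^2(S, \Q)^H$ has dimension two, and $f$ acts on it with eigenvalues $\lambda^{\pm 1}$ for some $\lambda > 1$.
\item[(3)] Every non-trivial element of $H$ has finitely many fixed points.
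\end{itemize}
\end{claim}

Let $\zeta := \exp(2\pi i/12)$ and $B := \C^2/\Z[\zeta]$, where $\zeta$ acts on $\C^2$ as $\mathrm{diag}(\zeta, \zeta^5)$. Thus $\zeta$ negates the two-form of $B$. The group $K := (1 - i)B[2]$ has order four. Multiplication by $i = \zeta^3$ is trivial on $K$, and $\zeta^4$ permutes its non-zero elements cyclically. Let $K$ act by translations, and put
$$H := (K \rtimes \langle \zeta \rangle)/\{\pm 1\} = \mathfrak{A}_4 \times \langle \iota \rangle,$$
where $\iota$ is the class of $i$. This group acts faithfully on $B/\pm 1$.

Let $f$ be multiplication by the unit $\varepsilon := 7 + 4\sqrt{3} \in \Z[\zeta]$. It acts on $\C^2$ as $\mathrm{diag}(\varepsilon, \varepsilon^{-1})$. It commutes with $H$, since $\varepsilon \equiv 1$ modulo $2$. The space $H^2(B, \Q)^{\zeta}$ has dimension two, and $f$ has eigenvalues $\varepsilon^{\pm 2}$ on it.

Apply Claim \ref{twist} to $B/\pm 1$ and $\Gamma = H \times \langle f \rangle$, and let $S$ be a fibre with $t \ne 0$. By continuity, $\mathfrak{A}_4$ is symplectic on $S$ and $\iota$ is anti-symplectic. Hence $S$ is projective, and we may replace $f$ by a symplectic power.

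The space $H^2(S, \Q)$ is the sum of $H^2(B, \Q)$ and the span of the vanishing cycles $v_x$, $x \in B[2]$. The group $H$ permutes the lines $\Q v_x$ as it permutes the nodes. For each $x$, the element $h : y \mapsto iy + (1 - i)x$ of $H$ fixes $x$ and negates $\sigma_t$. Since $\sigma_t \cdot v_x = \pm 2t \ne 0$, we have $h^*v_x = -v_x$. So the $v_x$ contribute no invariants, which gives (2).

The sum of all curves fixed pointwise by some non-trivial element of $H$ has an $f$-invariant class in $T$. This class is zero by (2), which gives (3). An anti-symplectic involution has no isolated fixed point, so (1) holds too. Claim \ref{K3} follows.

\medskip
Let $W := S/\iota$ be the Enriques surface. Let $G_m$ be the group of automorphisms of $S^m$ generated by the permutations of the factors and by $\iota$ applied to an even number of factors. Put $Q := S^m/G_m$. This is an \'etale double cover of $\Sym^m W$ (cf.~\cite{OS}). Taking invariants on $S^m$, we find
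$$\omega_Q \cong \cO_Q, \qquad H^k(Q, \cO_Q) = 0 \ \ (0 < k < n), \qquad H^2(Q, \Q) = H^2(S, \Q)^{\iota} .$$

Call the loci $\{x_i = x_j\}$ and $\{x_i = \iota x_j\}$ in $S^m$, with $i \ne j$, the {\it mirrors}. They form one $G_m$-orbit, because $m \ge 3$. Each is the fixed locus of an involution, and these involutions generate $G_m$. Let $U \subset Q$ be the image of the set of points lying on at most one mirror. Its complement has codimension four, and $U$ is simply connected by \cite{Ar}. Its singular locus $\Pi$ is smooth and connected, of transversal type $A_1$.

\begin{claim}\label{smoothing}
There is a projective smoothing $\cX \to \Delta$ of $Q$ to which the diagonal action of $\mathfrak{A}_4 \times \langle f \rangle$ extends fibrewise.
\end{claim}

Apply Claim \ref{twist} to $\oM = \Sym^{2m} S$ and $\Gamma = H \times \langle f \rangle$. A fixed point of $\iota$ on $\oM$ is a cycle $z + \iota z$, where we may take $z$ and $\iota z$ with disjoint supports. Near it, $\oM$ is the square of the germ $(\Sym^m S, z)$, and $\iota$ exchanges the two factors. So the fixed subscheme of $\iota$ on $\oM$ is the reduced variety $\Sym^m W$.

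This variety meets the smooth locus of $\oM$. Wherever $\overline{\mathcal{M}}$ is smooth over $\Delta$, so is the fixed locus of $\iota$. Hence there is a unique irreducible component $\cF$ of the fixed locus of $\iota$ on $\overline{\mathcal{M}}$ which contains $\Sym^m W$, and it dominates $\Delta$. With its reduced structure, $\cF$ is $\Gamma$-invariant, flat over $\Delta$ and smooth over $\Delta \setminus \{0\}$. Its central fibre is a subscheme of $\Sym^m W$ with full support, so it equals $\Sym^m W$.

Since $\cF$ retracts onto its central fibre, the \'etale double cover $Q$ extends equivariantly to an \'etale double cover $\cX$ of $\cF$. An ample bundle on $Q$ extends to $\cX$ because $H^2(Q, \cO_Q) = 0$. Claim \ref{smoothing} follows.

\begin{claim}\label{fibre}
Let $X_t$ be a fibre of $\cX$ with $t \ne 0$.
\begin{itemize}
\item[(1)] The specialization map $H^2(Q, \Q) \to H^2(X_t, \Q)$ is bijective.
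\item[(2)] $X_t$ is a strict Calabi--Yau manifold.
\end{itemize}
\end{claim}

For (1), near a point of $\Pi$ the family has an equation $uv - w^2 = g(x, t)$, where $x$ denotes coordinates on $\Pi$. The lowest non-zero coefficient of $g$ in $t$ defines a global section $\gamma \ne 0$ of the sheaf $\mathcal{T}^1_U$ of first order deformations. Here $\mathcal{T}^1_U = (\det \mathcal{N})^{\otimes 2}$, where $\mathcal{N}$ is the normal bundle of a mirror; its determinant descends to $\Pi$.

Where $\gamma \ne 0$, the Milnor fibre is homotopy equivalent to a two-sphere. The leading term of the period of a transversal two-form over this sphere is a constant times a square root of $\gamma$. So the orientations of the spheres form a rank one local system $\mathcal{L}$, which is that of the square roots of $\gamma$ in $\det \mathcal{N}$.

This local system is non-trivial. Otherwise $\gamma$ would be the square of a section of $\det \mathcal{N}$ on $\Pi$. Pull this section back to the mirror $\{x_1 = x_2\} \cong S^{m-1}$, on which $\det \mathcal{N} = \mathrm{pr}_1^*\omega_S^{-1}$ is trivial. It is defined outside codimension two, so it is a non-zero constant multiple of the inverse of the two-form of $S$. But then it is negated by $(\iota, \iota, 1, \dots, 1) \in G_m$, and cannot come from $\Pi$.

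Let $U' := U \setminus \{\gamma = 0\}$ and $Z := Q \setminus U'$, so that $Z$ has codimension at least three. Let $\psi$ be the complex of nearby cycles with rational coefficients. Since $\psi[n]$ is perverse \cite[Theorem 5.2.21]{Di}, we have $H^k_Z(Q, \psi) = 0$ for $k < 3$. Thus
$$H^2(X_t, \Q) = H^2(Q, \psi) \hookrightarrow H^2(U', \psi).$$
On $U'$, the cohomology sheaves of $\psi$ are $\Q$ in degree zero and $\mathcal{L}$ in degree two. As $\mathcal{L}$ has no section, $H^2(U', \psi) = H^2(U', \Q)$. The latter equals $H^2(Q, \Q)$, as one sees on $S^m$. This gives (1).

For (2), semicontinuity gives $H^k(X_t, \cO) = 0$ for $0 < k < n$. The canonical bundle of $X_t$ is trivial, since $\omega_Q \cong \cO_Q$ and $H^1(Q, \cO_Q) = 0$. As $\chi(\cO_{X_t}) = 2$, the group $\pi_1(X_t)$ is finite by \cite{Be}. We must show that it is trivial.

After a finite base change, the universal covers of the $X_t$ form an \'etale cover of $\cX \setminus Q$. Extend it to a finite cover $\cX' \to \cX$ with $\cX'$ normal. By Abhyankar's lemma, after a further base change it is unramified at the general point of $Q$. Along $U$, the space $\cX$ has only hypersurface singularities, in codimension at least three. So the cover is \'etale over $U$, by purity \cite[X, 3.4]{SGA}.

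The central fibre $Q'$ of $\cX'$ is connected, because the other fibres are. It is a Cartier divisor in a normal space, so no subset of codimension at least two disconnects it \cite[XIII, 2.1]{SGA}. Thus $Q'$ restricts to a connected \'etale cover of the simply connected $U$. The degree is therefore one, and Claim \ref{fibre} follows.

\medskip
Now put $Y := X_t/\mathfrak{A}_4$. It is $\Q$-factorial. By Claims \ref{K3} (2) and \ref{fibre}, $N^1(Y) = T_{\R}$. So $\rho(Y) = 2$, and $f$ induces an automorphism of positive entropy.

Let $1 \ne g \in \mathfrak{A}_4$ and $w \in G_m$. The fixed locus of $gw$ on $S^m$ is a product over the cycles of the permutation underlying $w$. A cycle of length $k$ contributes the fixed locus on $S$ of $g^k$ or $g^k\iota$, which is finite when $k = 1$ by Claim \ref{K3} (3). So the fixed locus of $g$ on $Q$ has dimension at most $2\lfloor m/2 \rfloor \le n - 4$. By semicontinuity, the same bound holds on $X_t$.

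As $g$ has order two or three, its age at any fixed point is at least $4/3$. Hence $Y$ is terminal by the Reid--Tai criterion. The group $\mathfrak{A}_4$ fixes the holomorphic volume form on $Q$, and so also on $X_t$; thus $K_Y \sim 0$. Finally, $X_t \to Y$ is \'etale in codimension one and $X_t$ is smooth and simply connected. So $X_t$ dominates every connected finite cover of $Y$ \'etale in codimension one, and $Y$ is an irreducible Calabi--Yau variety. The proof of Theorem \ref{ThA} is complete.

\begin{setup}
{\bf Proof of Corollary \ref{Cor}}
\end{setup}

For even $n$, apply Theorem \ref{ThA}. For odd $n$, we repeat Oguiso's argument. Suppose that $f \in \Aut(Y)$ has positive entropy. In the notation of \ref{eigen},
$$L_+^k \cdot L_-^{n-k} = \lambda^{2k-n} \, L_+^k \cdot L_-^{n-k} \qquad (0 \le k \le n).$$
All these numbers vanish, which contradicts $(L_+ + L_-)^n > 0$.

The square of any automorphism preserves both boundary rays of the nef cone and has determinant one, so it now acts trivially on $N^1(Y)$. Hence $\Aut(Y)$ has finite image in $\mathrm{GL}(N^1(Y))$. The kernel fixes an ample class, so it is an algebraic group. Its Lie algebra is $H^0(Y, T_Y) \cong H^0(Y, \Omega_Y^{[n-1]}) = 0$, so it is finite.

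\end{document}
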